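\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Optimal Hamilton covers throughout the random graph and digraph processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Covering all edges by Hamilton cycles takes at least $\lceil\Delta/2\rceil$ cycles in a graph of maximum degree $\Delta$, and at least $\Delta^\pm$ cycles in a digraph of maximum semidegree $\Delta^\pm$. We determine all steps of the random graph process and of the random digraph process at which these bounds are attained. With high probability, they are attained at every step at which the minimum degree, respectively semidegree, is at least two, with one exception: the penultimate step, which fails for digraphs and for graphs of odd order. For graphs, this strengthens theorems of Dragani\'c, Glock, Munh\'a Correia and Sudakov and of Dragani\'c and Krivelevich, which concern a single density or a single step. For digraphs, it extends a theorem of Ferber, Sales and Shurman from $\log^{20}n/n\le p\le 1/2$ to the best possible range, and answers a hitting time question from Frieze's bibliography. The proof uses a new bound on the linear arboricity of arbitrary digraphs.
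\end{abstract}

\section{Introduction}

A classical construction of Walecki partitions the edges of a complete graph of odd order into Hamilton cycles. Most graphs have no such partition, if only because they are not regular, and there are two ways of relaxing the requirement. A \emph{packing} is a family of edge-disjoint Hamilton cycles, and a \emph{Hamilton cover} is a family of Hamilton cycles which together contain every edge. A packing in a graph $G$ has at most $\lfloor\delta(G)/2\rfloor$ members, and a cover has at least $\lceil\Delta(G)/2\rceil$. We call a cover \emph{tight} if it meets this bound.

In the binomial random graph $G(n,p)$, the bound for packings is attained with high probability (whp) for every $p$, see \cite{BF,KKO,KS,KO14}. The study of covers began with Glebov, Krivelevich and Szab\'o \cite{GKS}, who obtained an asymptotically optimal result for $p\ge n^{-1+\eps}$. Hefetz, K\"uhn, Lapinskas and Osthus \cite{HKLO} found tight covers for $\log^{117}n/n\le p\le 1-n^{-1/8}$, and Dragani\'c, Glock, Munh\'a Correia and Sudakov \cite{DGMS} did so for $C\log n/n\le p\le n^{-2/3}$, where $C$ is a large constant. The two remaining ranges were recently settled by Dragani\'c and Krivelevich \cite{DK}.

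\begin{theorem}[\cite{DGMS,DK,HKLO}]\label{thm:known}
If $\omega\to\infty$ and $(\log n+\log\log n+\omega)/n\le p\le 1-\omega/n^2$, then whp $G(n,p)$ has a tight Hamilton cover.
\end{theorem}

Let $G_0,G_1,\dots$ be the \emph{random graph process}, in which the edges of $K_n$ arrive one at a time in uniformly random order. It is also shown in \cite{DK} that whp the first $G_m$ of minimum degree two has a tight cover. However, having a tight cover is not a monotone property: a new edge has to be covered too, and it usually does not increase $\Delta$. These results therefore leave open how often the property is lost later in the process. It is lost at least once if $n$ is odd, since $K_n$ minus an edge then has no tight cover \cite{HKLO}. Our first theorem shows that this is the only time.

\begin{theorem}\label{thm:graphs}
Whp the following holds for all $m\ge1$ simultaneously. The graph $G_m$ has a tight Hamilton cover if and only if $\delta(G_m)\ge2$ and it is not the case that $n$ is odd and $m=\binom n2-1$.
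\end{theorem}

Much less is known for digraphs. Write $\delta^\pm(D)$ and $\Delta^\pm(D)$ for the smallest and the largest of all in- and out-degrees of $D$, and call a cover by directed Hamilton cycles \emph{tight} if it has $\Delta^\pm(D)$ members. Ferber, Kronenberg and Long \cite{FKL} found asymptotically optimal covers of the random digraph $D(n,p)$ when $np$ is at least polylogarithmic. The authors of \cite{DGMS} asked for an exact result and for a wider range of $p$. The best answer so far is due to Ferber, Sales and Shurman \cite{FSS}, who found tight covers for $\log^{20}n/n\le p\le1/2$. The random digraph process $D_0,D_1,\dots,D_{n(n-1)}$ whp becomes Hamiltonian as soon as $\delta^\pm\ge1$ \cite{Frieze}, and Frieze \cite{Bib} asks whether there is an optimal cover at that moment.

There is a local obstruction. Call an edge $uw$ \emph{blocked} if $w$ is the only out-neighbour of some vertex other than $u$, or $u$ is the only in-neighbour of some vertex other than $w$. A blocked edge lies in no Hamilton cycle. It turns out that nothing else goes wrong until the penultimate step.

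\begin{theorem}\label{thm:digraphs}
Whp the following hold for all $m\ge1$ simultaneously.
\begin{enumerate}[label=\rm(\roman*)]
\item The digraph $D_m$ has a tight Hamilton cover if and only if $\delta^\pm(D_m)\ge2$ and $m\ne n(n-1)-1$.
\item If $\delta^\pm(D_m)=1$, then $D_m$ has a blocked edge, and so it has no Hamilton cover. Its unblocked edges can be covered by $\Delta^\pm(D_m)$ Hamilton cycles, and not by fewer.
\end{enumerate}
\end{theorem}

So the answer to Frieze's question is negative, and it becomes positive once the blocked edges are discarded. We also obtain the directed analogue of Theorem~\ref{thm:known}, with both ends of the range best possible.

\begin{cor}\label{cor:Dnp}
If $\omega\to\infty$ and $(\log n+\log\log n+\omega)/n\le p\le 1-\omega/n^2$, then whp $D(n,p)$ has a tight Hamilton cover.
\end{cor}

Indeed, in this range whp $\delta^\pm\ge2$ and more than one edge is missing.

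We prove the two theorems together, without using any earlier result on packing or covering sparse random graphs. In place of such results we use the following bound on the linear arboricity of digraphs.

\begin{theorem}\label{thm:la}
Let $\Delta\ge2$. The edges of every $n$-vertex digraph $H$ with $\Delta^\pm(H)\le\Delta$ can be partitioned into $\Delta+O(\sqrt\Delta+\log n\log\Delta)$ directed linear forests.
\end{theorem}

For $\Delta\ge\log^2n$ this improves the error term $O(\sqrt\Delta\log^4\Delta)$ of Shi and Hu \cite{SH}. The improvement matters here, since we can only afford an error of $o(\sqrt{\Delta\log n})$. For undirected graphs, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDGHMM} proved the stronger bound $\Delta/2+O(\log n)$ by means of P\'osa rotations, which are not available in digraphs.

\section{Outline}

We regard a graph as a symmetric digraph, in which it is enough to cover one balanced orientation. Let $K$ be the size of a tight cover, let $p$ be the current density, and put $\sigma=\sqrt{np\log n}$. Since we treat all steps at once, we use the randomness only to establish a list of properties, and then build the cover in any digraph which has them.

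Suppose first that $p\le10^{-3}$. As in \cite{DGMS}, we handle the vertices of high degree separately, merge two families of linear forests, and extend each resulting forest to a Hamilton cycle through a reservoir of unused vertices. As in \cite{DK}, the vertices of very low degree are dealt with locally. Let $X$ be the set of all these exceptional vertices. We cover the edges meeting $X$ by $K$ linear forests, each passing through every vertex of low degree. Outside $X$ all semidegrees are at most $K-\Omega(\sigma)$, so by Theorem~\ref{thm:la} the other edges need only $K-\Omega(\sigma)$ forests.

These forests may be almost spanning. We make room in each of them by deleting a random set of vertices of density $\Theta(\sigma/np)$, which becomes its reservoir. Each vertex loses only a small multiple of $\sigma$ edges in total, and the lost edges fit into the forests that are still spare. To extend a forest, we contract its paths and apply a criterion for Hamiltonicity, as in \cite{FSS}. The criterion we use is due to Montgomery \cite{M}.

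For $p>10^{-3}$ we repeat some edges so as to make the digraph regular, remove a few Hamilton cycles containing the repeated edges, and apply the decomposition theorems of K\"uhn and Osthus \cite{KO13,KO14}.

\section{Preliminaries}

\subsection{Notation and definitions}

Digraphs have no loops or parallel edges, but may contain both $uv$ and $vu$. The \emph{semidegrees} of $v$ are its out-degree $\deg^+(v)$ and in-degree $\deg^-(v)$. Paths and cycles in a digraph are directed, and a \emph{linear forest} $F$ is a union of vertex-disjoint paths. We write $V(F)$ for the set of vertices incident with an edge of $F$. The words \emph{neighbour}, \emph{distance} and \emph{triangle} refer to the underlying undirected graph, and a \emph{matching} is a set of vertex-disjoint edges. A digraph with semidegrees at most $d$ can be split greedily into $4d$ matchings. Logarithms are natural unless a base is shown.

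We use the following forms of Chernoff's bound. If $Z$ is binomial with mean $\mu$, then for $s>0$ and $0<\eps<1$,
\[
\PP[Z\ge\mu+s]\le e^{-s^2/(2\mu+2s/3)},\qquad \PP[Z\le\mu-s]\le e^{-s^2/(2\mu)},\qquad \PP[Z\le\eps\mu]\le e^{-\mu(1-\eps\log(e/\eps))},
\]
and $\PP[Z\ge s]\le(e\mu/s)^s$ for $s\ge\mu$. In the other direction, Slud \cite{Slud} proved that if $p\le1/4$ and $k$ is an integer with $np\le k\le n$, then $\PP[\Bin(n,p)\ge k]$ is at least the probability that a standard normal variable exceeds $(k-np)/\sqrt{np(1-p)}$.

\subsection{Auxiliary results about linear forests}

In this subsection we prove Theorem~\ref{thm:la}. Following the scheme of \cite{CDGHMM}, we repeatedly remove a random linear forest in which no vertex is likely to be the end of a path. Our forests come from uniformly random matchings. The first lemma is a crude but robust form of an estimate of Kahn and Kim \cite{KK} for regular graphs.

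\begin{lemma}\label{lem:matching}
Let $d\ge1$ and $k\ge0$, and let $J$ be a graph with all degrees in $[d-k,d]$. Choose $M$ uniformly among all matchings of $J$, of any size. Then each vertex is uncovered with probability at most $(k+2\sqrt d)/d$, and each edge is in $M$ with probability at most $(k+1+2\sqrt d)^2/d^2$.
\end{lemma}

\begin{proof}
Let $Z(J)$ be the number of matchings of $J$. Then $x$ is uncovered with probability $\pi_J(x)=Z(J-x)/Z(J)$. Since $Z(J)=Z(J-x)+\sum_{y\sim x}Z(J-x-y)$, we have
\begin{equation}\label{eq:rec}
1/\pi_J(x)=1+\sum_{y\sim x}\pi_{J-x}(y).
\end{equation}
Put $A=2\sqrt d$. We prove the first bound for all $k$ by induction on $|V(J)|$. It is trivial if $k\ge d$, so let $k<d$. For $y\sim x$, the graph $J-x-y$ has degrees in $[d-k-2,d]$. Applying \eqref{eq:rec} in $J-x$ and using induction, we get $1/\pi_{J-x}(y)\le k+3+A$. Hence
\[
\frac1{\pi_J(x)}\ge1+\frac{d-k}{k+3+A}=\frac{d+3+A}{k+3+A}\ge\frac d{k+A},
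\]
where the last inequality is equivalent to $(k+A)(3+A)\ge3d$. The second bound follows from the first, as $\PP[xy\in M]=\pi_J(x)\pi_{J-x}(y)$.
\end{proof}

Every digraph with semidegrees at most $d$ is contained in one with all semidegrees equal to $d$. To see this, take a disjoint copy with all edges reversed and write $v'$ for the copy of $v$. Add $vv'$ if $\deg^+(v)<d$, add $v'v$ if $\deg^-(v)<d$, and repeat.

\begin{lemma}\label{lem:forest}
Let $H$ be a digraph with $\Delta^\pm(H)\le d$. There is a random linear forest $F\subseteq H$ such that for every vertex $v$ and both choices of sign,
\[
\PP[\deg_F^\pm(v)=0]\le\frac{19}{\sqrt d}+\frac{16(d-\deg^\pm_H(v))}d .
\]
\end{lemma}

\begin{proof}
Let $H'\supseteq H$ have all semidegrees equal to $d$. Let $J$ be the bipartite graph with vertices $v^+,v^-$ for $v\in V(H')$ and an edge $u^+v^-$ for each edge $uv$ of $H'$. A uniformly random matching of $J$ corresponds to a union $M$ of disjoint paths and cycles of $H'$. Form $F$ by deleting a uniformly random edge from each cycle of $M$, and then deleting all edges which are not in $H$.

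Condition on $M$ containing $\ell\le\sqrt d$ specified edges. The rest of $M$ is then a uniformly random matching in a graph with degrees in $[d-\ell,d]$. By Lemma~\ref{lem:matching}, any other edge is in $M$ with conditional probability at most $16/d$. As $M$ contains at most one path of length $\ell$ starting at $v$, it follows that $v$ lies on a cycle of length $\ell+1$ with probability at most $16/d$.

If $F$ has no out-edge at $v$, then one of four things happens. The vertex $v^+$ is uncovered, which has probability at most $2/\sqrt d$. Or $v$ is on a cycle of length at most $\sqrt d+1$, which has probability at most $16/\sqrt d$. Or the out-edge of $v$ is deleted from a longer cycle, which has probability at most $1/\sqrt d$. Or $M$ contains one of the $d-\deg^+_H(v)$ out-edges of $v$ outside $H$, each of which has probability at most $16/d$. In-edges are treated in the same way.
\end{proof}

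\begin{proof}[Proof of Theorem~\ref{thm:la}]
Let $L=\lceil\log_2(2n)\rceil$. We remove linear forests for as long as the current maximum semidegree $d$ is at least $10^4L$. Put
\[
\Phi=\sum_v\big(2^{\deg^+(v)}+2^{\deg^-(v)}\big),\qquad\varphi=\log_2\Phi,
\]
so that $d\le\varphi\le d+L\le2d$. We claim that $\sum_{v,\pm}(d-\deg^\pm(v))2^{\deg^\pm(v)}\le2L\Phi$. Indeed, the terms with $d-\deg^\pm(v)\le L$ contribute at most $L\Phi$, and each of the at most $2n$ other terms is at most $L2^{d-L}\le L\Phi/(2n)$.

After the forest from Lemma~\ref{lem:forest} is removed, the expected value of $\Phi$ is therefore at most $\frac\Phi2(1+19/\sqrt d+32L/d)$. So we can remove a forest which decreases $\varphi$ by at least $1-\eta$, where $\eta=30/\sqrt d+48L/d$. Here $\eta\le1/2$ and $\eta=O(1/\sqrt\varphi+L/\varphi)$. At every step $\varphi$ lies in $[1,2\Delta]$ and drops by at least $1/2$, so the values of $\eta$ sum to $O(\sqrt\Delta+L\log\Delta)$. Initially $\varphi\le\Delta+L$. Thus there are at most $\Delta+O(\sqrt\Delta+L\log\Delta)$ steps, and the remaining edges split into $O(L)$ matchings.
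\end{proof}

For small $\Delta$ we use the bound $\Delta+O(\Delta^{3/4}\log^{1/2}\Delta)$ on the linear arboricity of $\Delta$-regular digraphs, from Alon and Spencer \cite[Section 5.5]{AS}; the bound of \cite{SH} would serve equally well. Applying it when $\Delta\le\log^{3/2}n$, and Theorem~\ref{thm:la} otherwise, gives the following.

\begin{cor}\label{cor:la}
As $n\to\infty$, uniformly in $\Delta\ge2$, every $n$-vertex digraph with semidegrees at most $\Delta$ can be partitioned into $\Delta+o(\sqrt{\Delta\log n})$ linear forests.
\end{cor}

\subsection{Properties of high and low degree vertices}

Give each potential edge an independent arrival time, uniform in $[0,1]$. In the \emph{directed case}, $\Gamma_p$ is the digraph of edges which have arrived by time $p$. In the \emph{undirected case}, $\Gamma_p$ is obtained from the corresponding graph by replacing each edge with two opposite edges. We write $V$ for the vertex set, and $\Gamma$ for $\Gamma_p$ when $p$ is clear.

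Let $\cP$ be the set of multiples of $n^{-5}$ in $[0,1]$. Whp no two arrival times are within $n^{-5}$ of each other, and then every member of the process is $\Gamma_p$ for some $p\in\cP$. We say that an event holds \emph{wvhp} if it fails with probability $O(n^{-6})$ for each $p$. Such an event whp holds for all $p\in\cP$ at once.

Let $p_0=(\log n-\log\log n)/n$. It is standard that whp $\delta^\pm(\Gamma_{p_0})=0$, so we only consider $p\ge p_0$. All asymptotic notation is uniform in $p$, and $n$ is assumed to be large. From now on,
\[
d=np,\qquad\sigma=\sqrt{d\log n},\qquad\text{so that}\qquad(1-o(1))\log n\le\sigma\le(1+o(1))d\quad\text{and}\quad\log d=o(\sigma).
\]
Define
\begin{equation}\label{eq:theta}
(\theta,c)=\begin{cases}(d+0.5\sigma,\ 1/40)&\text{if }d\le\log^2n,\\(d+1.35\sigma,\ 1/1000)&\text{otherwise.}\end{cases}
\end{equation}
A vertex is \emph{high} if one of its semidegrees exceeds $\theta$, and \emph{low} if one of them is less than $d/1000$. Let $b_0=100$ if $d\le n^{1/3}$, and $b_0=\lceil n^{0.1}\rceil$ otherwise. Note that $b_0=o(\sigma)$.

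\begin{lemma}\label{lem:degrees}
Whp the following hold for all $p\in\cP$ with $p_0\le p\le10^{-3}$.
\begin{enumerate}[label=\rm(\alph*)]
\item $d+1.39\sigma\le\Delta^\pm(\Gamma)\le10d$.
\item Every vertex has at most $b_0$ high vertices within distance two.
\item Distinct low vertices are at distance at least seven. No low vertex lies on a triangle or, in the directed case, on a cycle of length two. Every vertex within distance two of a low vertex, including that vertex itself, has semidegrees at most $1.19\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The upper bound holds wvhp, since $\PP[\Bin(n,p)\ge10d]\le(e/10)^{10d}\le n^{-12}$. For the lower bound, fix a set $A$ of $\lceil n^{0.99}\rceil$ vertices. By Chernoff's bound, wvhp each vertex of $A$ has at least $p|A|-\sigma/1000$ out-neighbours in $A$. The numbers of their out-neighbours in $V\sm A$ are independent binomial variables. By Slud's inequality, each exceeds its mean by at least $1.395\sigma$ with probability at least $n^{-0.98}$, because $1.395^2/(2\cdot0.999)<0.98$. This happens for some vertex of $A$ with probability at least $1-\exp(-n^{0.01})$.

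(b) Chernoff's bound gives $\PP[\Bin(n,p)\ge\theta-3b_0]\le\rho$, where $\rho=n^{-0.1}$ if $d\le\log^2n$ and $\rho=n^{-0.91}$ otherwise. Let $W$ be a set of at most $3b_0$ vertices. A high vertex of $W$ has at least $\theta-3b_0$ out-neighbours or in-neighbours outside $W$. For different vertices of $W$ these events are independent of each other and of the edges inside $W$, and each has probability at most $2\rho$.

If $d>n^{1/3}$, the probability that there are $b_0$ high vertices is thus at most $(2e\rho n/b_0)^{b_0}=O(n^{-6})$. If $d\le n^{1/3}$ and (b) fails, then the underlying graph contains a tree with at most $201$ vertices, $100$ of which are high. The expected number of such trees is $O(nd^{200}\rho^{100})=O(n^{-6})$.

(c) Let $p_j=1.02^jp_0$. Call a vertex \emph{$j$-small} if it has a semidegree less than $0.00102np_j$ in $\Gamma_{p_j}$. A vertex which is low at some time $p\in[p_j,p_{j+1}]$ is $j$-small. By Chernoff's bound, a given vertex is $j$-small with probability at most $2e^{-0.991np_j}$, even if its edges to a bounded set of vertices are ignored. Since $0.991\cdot1.02>1.01$, whp no vertex is $j$-small for any $j\ge1$. So low vertices occur only for $p<p_1$, and they are $0$-small. It suffices to verify (c) for the $0$-small vertices in $\Gamma_{p_1}$.

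A vertex is $0$-small with probability at most $n^{-0.991+o(1)}$. Call it \emph{big} if it has a semidegree greater than $1.19\log n$ in $\Gamma_{p_1}$. As $np_1\le1.02\log n$ and $0.17^2/(2.04+0.34/3)>0.0134$, this has probability at most $n^{-0.013}$, even if the threshold is lowered by a constant. We now count configurations as in (b). The expected number of pairs of $0$-small vertices within distance six is at most $n^{1-2\cdot0.991+o(1)}$. The expected number of $0$-small vertices on the excluded cycles is at most $n^{-0.991+o(1)}$. The expected number of pairs consisting of a $0$-small and a big vertex within distance two is at most $n^{1-0.991-0.013+o(1)}$. When these two vertices coincide, we use that the two events are negatively correlated, by Harris's inequality. All three expectations are $o(1)$.
\end{proof}

\section{Extending one linear forest}

This section gives a condition under which a linear forest is contained in a Hamilton cycle. We first collect some facts about the distribution of edges. The third is a form of the bounded discrepancy property used by Feige and Ofek \cite{FO}. Put
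\[
s=\lceil3(\log d)/p\rceil,\qquad a=\lceil100/p\rceil .
\]

\begin{lemma}\label{lem:edges}
For $p\ge p_0$, wvhp $\Gamma$ has the following properties, and so does the digraph obtained by reversing all its edges.
\begin{enumerate}[label=\rm(E\arabic*)]
\item For any disjoint sets $A,B$ of size $s$, there is an edge from $A$ to $B$.
\item For any set $A$ of size $a$, at most $n/10$ vertices outside $A$ have no in-neighbour in $A$.
\item Let $\kappa\ge1$ and $t\ge3$. Suppose that $A\neq\emptyset$, that $|B|\le\kappa|A|$, and that every vertex of $A$ has at least $t$ out-neighbours in $B$. If $y:=t/(\kappa p|A|)>30$, then $t\le40\kappa(1+\log d/\log y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (E1) fails with probability at most $\binom ns^2e^{-ps^2}\le d^{-s}=O(n^{-6})$, and (E2) fails with probability at most $4^ne^{-10n}$.

For (E3), fix sets $A,B$, not necessarily disjoint, with $1\le|A|\le|B|$. Let $k$ be the least integer for which $x=k/(p|A||B|)$ satisfies
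\begin{equation}\label{eq:disc}
x>30\qquad\text{and}\qquad k\log x>40|B|\log(en/|B|).
\end{equation}
If there are $k$ edges from $A$ to $B$, then at least $k/2$ out of at most $|A||B|$ independent potential edges are present. This has probability at most $(2e/x)^{k/2}\le x^{-k/4}\le(en/|B|)^{-10|B|}$. There are at most $(en/j)^{2j}$ pairs $A,B$ with $|A|\le|B|=j$, and $(en/j)^j\ge en$. So wvhp there is no pair $A,B$ with $|A|\le|B|$ for which the number $k$ of edges from $A$ to $B$ satisfies \eqref{eq:disc}.

Now suppose that (E3) fails. Enlarging $B$ if necessary, assume that $|A|\le|B|\le\kappa|A|$. Put $k=t|A|$, so that $x=t/(p|B|)\ge y>30$. Then $k\log x>40\kappa|A|\log(xd)$, while $en/|B|=exd/t\le xd$. Hence \eqref{eq:disc} holds for this $k$, and for every larger one, a contradiction.
\end{proof}

We use the following theorem of Montgomery \cite[Definition 2.1 and Theorem 2.2]{M}.

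\begin{theorem}\label{thm:mont}
For every $\eps>0$ the following holds for all large $N$. Let $\ell_j$ be the $j$-times iterated logarithm of $N$, let $h\ge10^{-5}$, and let $\mu=N\ell_3/(h\ell_1)$. An $N$-vertex digraph $H$ is Hamiltonian if it satisfies the following conditions, and also the same conditions with all edges reversed.
\begin{enumerate}[label=\rm(M\arabic*)]
\item All semidegrees lie between $h\ell_1$ and $10^6h\ell_1$.
\item If $A,B$ are disjoint, $|A|\le2\mu$, and each vertex of $A$ has at least $h\ell_2/\ell_4$ out-neighbours in $B$, then $|B|\ge10|A|$.
\item If $A,B$ are disjoint, $|A|\le2\mu$, and each vertex of $A$ has at least $h\ell_1^{2/3}$ out-neighbours in $B$, then $|B|\ge\ell_1^{1/3}|A|$.
\item Every set of $\mu$ vertices has at least $(1/2+\eps)N$ out-neighbours outside itself.
\end{enumerate}
\end{theorem}

With $c$ as in \eqref{eq:theta}, put
\[
q=c\sigma/d,\qquad r=qd/2100 .
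\]
Then $r=\Theta(\sigma)$, and $r\ge10^{-5}\log n$. For $d\le\log^2n$ the latter holds because $r=\sigma/84000$, and for larger $d$ because $\sigma\ge\log^{3/2}n$.

\begin{defin}
A \emph{reservoir} is a set $U$ of vertices which are not low, with a partition $U=U^1\cup U^2$, such that the following hold.
\begin{enumerate}[label=\rm(R\arabic*)]
\item $0.9qn\le|U|\le1.1qn$.
\item Every vertex which is not low has at least $r$ out-neighbours and at least $r$ in-neighbours in each of $U^1$ and $U^2$. It has at most $20qd$ out-neighbours and at most $20qd$ in-neighbours in $U$.
\item For every set $A\subseteq V$ of size $a$, at most $qn/5$ vertices of $U$ have no in-neighbour in $A$, and at most $qn/5$ have no out-neighbour in $A$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{lem:extend}
Let $p_0\le p\le10^{-3}$, and suppose that $\Gamma$ satisfies the conclusion of Lemma~\ref{lem:edges}. Let $F\subseteq\Gamma$ be a linear forest in which every low vertex has an in-edge and an out-edge. If some reservoir $U$ is disjoint from $V(F)$, then $F$ is contained in a Hamilton cycle of $\Gamma$.
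\end{lemma}

\begin{proof}
Regard the vertices outside $V(F)\cup U$ as paths of length zero. While $\Gamma$ has an edge from the last vertex of one path to the first vertex of another, use it to join them. By (E1), we end with fewer than $2s$ paths. They partition $V\sm U$, and none of them starts or ends at a low vertex.

Next we extend every path at both ends by distinct vertices of $U^1$. Suppose that this is impossible. By Hall's theorem and (R2), there are then a set $A$ of last vertices (or of first vertices) and a set $B$ with $|B|\le2|A|$, such that each vertex of $A$ has at least $r$ out-neighbours (or in-neighbours) in $B$. Since $r/(2p|A|)\ge r/(16\log d)\to\infty$, property (E3) gives $r\le80(1+\log d)$, which is false.

Let $H$ be the digraph whose vertices are the extended paths and the remaining vertices of $U$, the latter viewed as paths of length zero. There is an edge from $P$ to $P'\neq P$ if $\Gamma$ has an edge from the last vertex of $P$ to the first vertex of $P'$. A Hamilton cycle of $H$ yields the required cycle in $\Gamma$, so it remains to check the conditions of Theorem~\ref{thm:mont}. By symmetry we consider only one direction.

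As $s=o(qn)$, the order $N$ of $H$ satisfies $0.8qn\le N\le1.1qn$. In particular $\sqrt n\le N\le n$. Take $h=r/\ell_1\ge10^{-5}$. Since $pN=\Theta(r)$, we have $p\mu=\Theta(\ell_3)$. Moreover $h=\Omega(\sqrt{d/\log n})$, so
\begin{equation}\label{eq:logd}
\log d\le\log\log n+2\sqrt{d/\log n}=O(h\ell_2).
\end{equation}

Every vertex of $H$ has both its ends in $U$, and every vertex of $U^2$ is a vertex of $H$. So (R2) shows that the semidegrees of $H$ lie between $r$ and $20qd=42000r$, which gives (M1).

A counterexample to (M2) or (M3) gives sets $A,B$ as in (E3), on passing to last and first vertices respectively. For (M2) we have $\kappa=10$, $t=h\ell_2/\ell_4$ and $y=\Omega(\ell_2/(\ell_3\ell_4))$, so $\log y\ge\ell_3/2$. Then (E3) and \eqref{eq:logd} give $h\ell_2/\ell_4=O(h\ell_2/\ell_3)$, which is false. For (M3) we have $\kappa=\ell_1^{1/3}$, $t=h\ell_1^{2/3}$ and $y=\Omega(\ell_1^{1/3}/\ell_3)$. Then we get $h\ell_1^{1/3}=O(h\ell_2)$, which is also false.

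Finally, $a\le\mu=o(N)$. Given $\mu$ vertices of $H$, apply (R3) to the last vertices of $a$ of them. This shows that they have at least $N-qn/5-\mu\ge0.7N$ external out-neighbours. So (M4) holds with $\eps=1/5$.
\end{proof}

\section{Proof of Theorems \ref{thm:graphs} and \ref{thm:digraphs}}

Assume that the conclusions of Lemmas~\ref{lem:degrees} and~\ref{lem:edges} hold for all relevant $p\in\cP$. Fix $p\in\cP$ such that $\delta^\pm(\Gamma)\ge1$ in the directed case, or $\delta^\pm(\Gamma)\ge2$ in the undirected case.

In the directed case, let $\lambda=1$ and let $E$ be the set of unblocked edges. In the undirected case, let $\lambda=2$ and let $E$ be an orientation of the graph in which the two semidegrees of each vertex differ by at most one. Put $K=\lceil\Delta^\pm(\Gamma)/\lambda\rceil$, so that $\Delta^\pm(E)\le K$. Our aim is to cover $E$ by $K$ Hamilton cycles of $\Gamma$. Until Section~\ref{sec:dense} we assume that $p\le10^{-3}$. Then $K=\Theta(d)$ and $qK=\Theta(\sigma)$.

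\subsection{Initial covering by linear forests}

For each low vertex $v$ choose out-neighbours $w_1,w_2$ and in-neighbours $u_1,u_2$, called the \emph{anchors} of $v$, as follows. In the directed case, take $w_1\ne w_2$ unless $\deg^+(v)=1$, and $u_1\ne u_2$ unless $\deg^-(v)=1$. In the undirected case, take two distinct neighbours $w_1=u_2$ and $w_2=u_1$. In both cases $u_j\ne w_j$, by Lemma~\ref{lem:degrees}(c).

Let $X$ consist of the high vertices, the low vertices and the anchors, and put $b=b_0+5=o(\sigma)$. By Lemma~\ref{lem:degrees}(b) and (c),
\begin{equation}\label{eq:ball}
\text{every vertex has at most $b$ vertices of $X$ within distance two.}
\end{equation}
Since $\theta>1.19\log n$, no high vertex is within distance two of a low vertex. So each low vertex forms, with its anchors, a component of the underlying graph of $\Gamma[X]$, and this component is a star. Furthermore, $K\ge(2.39-o(1))(\log n)/\lambda$ by Lemma~\ref{lem:degrees}(a). Hence
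\begin{equation}\label{eq:half}
\text{low vertices and anchors have semidegrees at most $K/2-2$ in $E$.}
\end{equation}

\begin{lemma}\label{lem:P}
There are linear forests $P_1,\dots,P_K\subseteq\Gamma$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item Together they contain every edge of $E$ which meets $X$.
\item Every low vertex has an in-edge and an out-edge in every $P_i$.
\item Every vertex outside $X$ lies in at most $2b$ of the sets $V(P_i)$.
\item For every $i$, every vertex has at most $3b$ neighbours in $X\cup V(P_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assign colours from $[K]$ to edges meeting $X$, and let $P_i$ consist of the edges with colour $i$. Edges inside $X$ may get several colours, and other edges get at most one. In each colour, a vertex of $X$ will have at most one in-edge and at most one out-edge, and a vertex outside $X$ will meet at most one edge.

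These rules imply (iii) and (iv) at every stage. Indeed, by \eqref{eq:ball} a vertex is joined to $X$ by at most $2b$ edges. Also, each neighbour of a vertex $v$ in $V(P_i)\sm X$ is joined in $P_i$ to a vertex of $X$ within distance two of $v$, so $v$ has at most $2b$ such neighbours.

First colour the edges of $E$ between high vertices greedily, each with one colour, so that every colour class is a matching. This is possible as $4b\le K$.

Next, split $[K]$ into sets $I_1,I_2$ of sizes $\lfloor K/2\rfloor$ and $\lceil K/2\rceil$. For each low vertex $v$, give distinct colours to the edges of $E$ from $v$ to $V\sm X$. Give every other colour of $I_j$ to the edge $vw_j$, for $j=1,2$. Do the same for the in-edges of $v$, using the edges $u_jv$. By \eqref{eq:half}, each of the edges $vw_j$ and $u_jv$ gets a colour. So all edges of $E$ at $v$ are now coloured, and (ii) holds. The rules are respected, since by Lemma~\ref{lem:degrees}(c) a vertex outside $X$ is joined to the low vertices by at most one edge of $E$.

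Finally, we take each high vertex or anchor $z$ in turn and colour the set $A$ of edges of $E$ from $z$ to $V\sm X$. We then treat the edges entering $z$ symmetrically. Suppose that $A\neq\emptyset$, and let $C$ be the set of colours not yet present on an out-edge of $z$. We claim that $|C|\ge\max\{|A|,\lfloor K/2\rfloor\}$. If $z$ is high, this holds because $z$ has at most $K$ out-edges in $E$, and at most $b$ of them have been coloured, each once. Suppose that $z$ is an anchor of $v$. Then $z$ is not the only in-neighbour of $v$, as otherwise all edges from $z$ to $V\sm X$ would be blocked. So the colours on out-edges of $z$ lie in a single set $I_j$, and the claim follows from \eqref{eq:half}.

Call an edge $zy\in A$ and a colour $i\in C$ \emph{compatible} if $y$ meets no edge of colour $i$. By the second paragraph of the proof, each edge is incompatible with at most $2b$ colours, and each colour with at most $2b$ edges. Add $|C|-|A|$ dummy edges compatible with all colours. The compatibility graph is now a balanced bipartite graph with minimum degree at least $|C|-2b\ge|C|/2$. It therefore has a perfect matching, which we use to colour $A$.

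This gives (i). A monochromatic cycle would have to lie inside $X$. But there each colour class is a disjoint union of single edges and paths $u_jvw_j$. So each $P_i$ is a linear forest.
\end{proof}

The edges of $E$ which avoid $X$ form a digraph with semidegrees at most $\lceil\theta/\lambda\rceil$. By Corollary~\ref{cor:la}, they can be partitioned into linear forests $F_1,\dots,F_k$ with $k\le\theta/\lambda+o(\sigma)$. On the other hand, as $q=c\sigma/d$ and $\sigma\le(1+o(1))d$,
\[
\lambda K(1-11q)\ge(d+1.39\sigma)(1-11q)\ge d+(1.39-27c)\sigma\ge\theta+0.01\sigma
\]
in both cases of \eqref{eq:theta}. Consequently,
\begin{equation}\label{eq:spare}
K-k\ge11qK .
\end{equation}

\subsection{Joining the two families}

Say that $i\in[k]$ is a \emph{conflict at} $v\notin X$ if $V(P_i)$ contains $v$ or a neighbour of $v$ in $F_i$.

\begin{lemma}\label{lem:conflicts}
The forests $P_1,\dots,P_K$ can be reordered so that there are at most $qK/10$ conflicts at each vertex outside $X$.
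\end{lemma}

\begin{proof}
Order them uniformly at random, and fix $v\notin X$. For each $i$, Lemma~\ref{lem:P}(iii) shows that at most $6b$ of the forests would cause a conflict at $v$ if placed in position $i$. With $t=\lceil qK/10\rceil$, the probability of at least $t$ conflicts at $v$ is therefore at most
\[
\binom kt\frac{(6b)^t}{K(K-1)\cdots(K-t+1)}\le\Big(\frac{6eb}t\Big)^t=o(1/n),
\]
because $t=\Omega(\log n)$ and $b=o(t)$. A union bound completes the proof.
\end{proof}

Fix such an order. We now choose the reservoirs.

\begin{lemma}\label{lem:reservoirs}
There are reservoirs $U_1,\dots,U_K$, with $U_i$ disjoint from $X\cup V(P_i)$, such that the following hold for every vertex $v$.
\begin{enumerate}[label=\rm(\roman*)]
\item The vertex $v$ lies in at most $1.01qK$ of the sets $U_i$.
\item There are at most $2.02qK$ pairs $(w,i)$ with $i\le k$ such that $w\in U_i$ and $w$ is a neighbour of $v$ in $F_i$.
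\end{enumerate}
\end{lemma}

\begin{proof}
Independently for each $i$ and each $w\notin X\cup V(P_i)$, put $w$ into $U_i^1$ with probability $q/2$, into $U_i^2$ with probability $q/2$, and into neither otherwise. Let $B_v$ be the event that (i) or (ii) fails for $v$, or that (R2) fails at $v$ for some $U_i$.

The counts in (i) and (ii) are binomial, with means at most $qK$ and $2qK$. If $v$ is not low, then by Lemma~\ref{lem:P}(iv) its expected number of out-neighbours in $U_i^j$ is at least $(1-o(1))qd/2000$. Its expected number of out-neighbours in $U_i$ is at most $10qd$. The same holds for in-neighbours. Hence $\PP[B_v]\le O(K)e^{-\Omega(\sigma)}\le d^{-4}$.

The event $B_v$ depends only on the choices at $v$ and its neighbours, so it is mutually independent of all but $O(d^2)$ of the other events. The local lemma \cite[Lemma 5.1.1]{AS}, with weight $d^{-3}$ for every event, shows that none of them occurs with probability at least
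\begin{equation}\label{eq:lll}
(1-d^{-3})^n\ge e^{-2n/d^3}.
\end{equation}

It remains to consider (R1) and (R3). By Lemma~\ref{lem:P}(iv) and double counting, $X\cup V(P_i)$ contains at most $3000bn/d=o(n)$ vertices which are not low. It contains no more low vertices than this, since each of them has its own anchors, which are not low. So (R1) fails for $U_i$ with probability $e^{-\Omega(qn)}$.

For a set $A$ of size $a$, property (E2) shows that at most $n/10+a\le0.11n$ vertices have no in-neighbour in $A$. The probability that more than $qn/5$ of them lie in $U_i$ is $e^{-\Omega(qn)}$, and likewise for out-neighbours. There are at most $d^a=e^{o(qn)}$ choices of $A$. So (R1) or (R3) fails for some $i$ with probability at most $Ke^{-\Omega(qn)}$. As $qn=\Omega(n/\sqrt d)$, this is smaller than \eqref{eq:lll}, and a suitable choice exists.
\end{proof}

For $i\le k$, let $F_i'$ be obtained from $F_i$ by deleting all edges which meet $V(P_i)\cup U_i$. Let $L$ be the digraph of deleted edges; these all avoid $X$. By Lemmas~\ref{lem:conflicts} and~\ref{lem:reservoirs}, the number of edges of $L$ at any vertex is at most
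\[
2\cdot qK/10+2\cdot1.01qK+2.02qK=4.24qK .
\]
We give the edges of $L$ colours from $\{k+1,\dots,K\}$, one edge at a time. An edge may receive colour $i$ if it avoids $V(P_i)\cup U_i$ and shares no vertex with an earlier edge of colour $i$. The number of colours excluded is at most
\[
4b+2\cdot1.01qK+2\cdot4.24qK=10.5qK+4b<11qK .
\]
By \eqref{eq:spare}, some colour is always available. For $i>k$, let $F_i'$ be the matching formed by the edges of colour $i$.

\subsection{Extending the forests into a Hamilton cover}\label{sec:finish}

For each $i\in[K]$, the forests $P_i$ and $F_i'$ are vertex-disjoint. So $P_i\cup F_i'$ is a linear forest. It avoids the reservoir $U_i$, and it has an in-edge and an out-edge at every low vertex. By Lemma~\ref{lem:extend}, it is contained in a Hamilton cycle. These $K$ cycles cover $E$, as required.

In the undirected case they form a tight cover of the graph. In the directed case they form a tight cover if $\delta^\pm(\Gamma)\ge2$, since then no edge is blocked.

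Suppose now that $\delta^\pm(\Gamma)=1$, and that $w$, say, is the only out-neighbour of $v$. Then $v$ is low, so $w$ is not. Hence $w$ has other in-edges, and these are blocked. Both ends of any blocked edge are within distance two of a low vertex, so their semidegrees are at most $1.19\log n<K$. Thus $\Delta^\pm(E)=K$, and fewer than $K$ cycles cannot cover $E$. This proves both theorems for $p\le10^{-3}$.

\subsection{The dense range}\label{sec:dense}

Let $p>10^{-3}$. By Hoeffding's inequality, wvhp all semidegrees are $d+O(\sqrt{n\log n})$, and for all $A,B\subseteq V$ there are $p|A||B|+O(n^{3/2})$ edges from $A$ to $B$. We assume this from now on. In particular, no edge is blocked.

Call $\Gamma$ \emph{exceptional} if exactly one potential edge has not yet arrived and, in the undirected case, $n$ is odd. A \emph{surplus} is a multiset of edges of $\Gamma$ whose addition makes all semidegrees equal to $K$. In the undirected case, we mean instead a multiset of undirected edges whose addition makes all degrees equal to $2K$.

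If there is a tight cover, then the repeated uses of edges form a surplus. If $\Gamma$ is exceptional, then a surplus would have to consist of the missing edge. So an exceptional $\Gamma$ has no tight cover.

\begin{lemma}\label{lem:surplus}
Whp, for all $p\in\cP$ with $p>10^{-3}$, the digraph $\Gamma_p$ has a surplus unless it is exceptional.
\end{lemma}

\begin{proof}
In the directed case, place $K-\deg^+(v)$ \emph{out-stubs} and $K-\deg^-(v)$ \emph{in-stubs} at each vertex $v$. In the undirected case, place $2K-\deg(v)$ stubs at $v$, each of which may serve as either kind; their total number is even. Every vertex has at most $f=O(\sqrt{n\log n})$ stubs. Partition the stubs into pairs, writing $(x,y)$ for an out-stub at $x$ paired with an in-stub at $y$. In the undirected case a pair may be read in either order. Call the pair \emph{bad} if $xy$ is not an edge of $\Gamma$. A pairing without bad pairs is a surplus. Take a pairing with as few bad pairs as possible, and suppose that $(x,y)$ is bad.

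We first obtain a contradiction from the following condition.
\begin{itemize}
\item[$(*)$] Every vertex has at least $n^{0.6}$ out-neighbours with an in-stub, and at least $n^{0.6}$ in-neighbours with an out-stub.
\end{itemize}
Since $s=O(\log n)$ and $sf=o(n^{0.6})$, we can greedily choose pairs $(x_j,y_j)$, $j\in[2s]$, no two sharing a vertex, such that $xy_j$ is an edge for $j\le s$ and $x_jy$ is an edge for $j>s$. None of them is the pair $(x,y)$. By (E1), there is an edge $x_iy_j$ with $i\le s<j$. Replacing $(x,y),(x_i,y_i),(x_j,y_j)$ by $(x,y_i),(x_i,y_j),(x_j,y)$ reduces the number of bad pairs.

We claim that $(*)$ holds wvhp if $p\le1-n^{-1.3}$. Expose the edges at a vertex $v$, choose a set $Y$ of $\lceil n^{0.95}\rceil$ out-neighbours of $v$, and expose the edges inside $Y$. The vertices of $Y$ receive independent $\Bin(n',p)$ numbers of further in-edges, where $n'\ge n/2$. Each of these numbers has a prescribed parity with probability at least $(1-|1-2p|^{n'})/2\ge n^{-0.3}/3$. So wvhp $Y$ contains at least $n^{0.6}$ vertices of even in-degree and at least $n^{0.6}$ of odd in-degree. For one of the two parities, all such vertices have an in-stub. In-neighbours are treated in the same way, which proves the claim.

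Now let $p>1-n^{-1.3}$. By a first moment calculation, whp the complement of $\Gamma$ at time $1-n^{-1.3}$ has at most $n^{0.8}$ edges and has semidegrees at most three. The same then holds at all later times, and so $\Delta^\pm(\Gamma)=n-1$. In the undirected case with $n$ even, every vertex has a stub, and $(*)$ holds again.

In the other cases, the stubs correspond to the ends of the missing edges. So the number of pairs equals the number $g$ of missing edges, and each vertex has at most three stubs of each kind. Fix an order of reading for each pair. There are at most $12$ pairs $(x',y')$ for which $xy'$ is not an edge, and at most $12$ for which $x'y$ is not an edge. If $g\ge25$, we can therefore replace $(x,y)$ and some other pair $(x',y')$ by two pairs $(x,y')$ and $(x',y)$ which are not bad, a contradiction.

Finally, whp the last $24$ edges to arrive are vertex-disjoint. If $2\le g\le24$ and the missing edges are $x_1y_1,\dots,x_gy_g$, then the edges $x_jy_{j+1}$, with indices modulo $g$, form a surplus. If $g=0$, the empty set is a surplus, and if $g=1$, then $\Gamma$ is exceptional.
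\end{proof}

An $n$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau n\le|S|\le(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$. The three parts of the next theorem are due to K\"uhn, Osthus and Treglown \cite{KOT}, and to K\"uhn and Osthus \cite{KO13} and \cite{KO14}, respectively.

\begin{theorem}\label{thm:robust}
For every $\alpha>0$ there is $\tau>0$ such that the following hold for every $\nu\in(0,\tau]$ and all large $n$. Let $H$ be an $n$-vertex robust $(\nu,\tau)$-outexpander with $\delta^\pm(H)\ge\alpha n$.
\begin{enumerate}[label=\rm(\roman*)]
\item The digraph $H$ is Hamiltonian.
\item If all semidegrees of $H$ are equal, then $H$ can be partitioned into Hamilton cycles.
\item If $H$ is the symmetric digraph of a regular graph of even degree, then that graph can be partitioned into Hamilton cycles.
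\end{enumerate}
\end{theorem}

Fix $\tau$ for $\alpha=1/2000$, and let $\nu=\tau/10^4$. For each $S\subseteq V$ with $|S|\ge\tau n/2$, our estimate on edge counts shows that all but $O(\sqrt n)$ vertices have at least $p|S|/2$ in-neighbours in $S$. Hence $\Gamma$ satisfies the hypotheses of Theorem~\ref{thm:robust}, even after we delete $o(n)$ edges at each vertex and contract the edges of a matching of size $o(n)$. Here contracting $uv$ creates a vertex with the in-neighbours of $u$ and the out-neighbours of $v$.

Suppose that $\Gamma$ is not exceptional, and take a surplus. Its degrees are $O(\sqrt{n\log n})$, so it splits into $T=o(n)$ matchings $M_1,\dots,M_T$, each of size at most $n^{0.9}$. In the undirected case, orient them arbitrarily. For $j=1,\dots,T$ in turn, we find a Hamilton cycle $C_j\supseteq M_j$ for which $C_j\sm M_j$ is edge-disjoint from all earlier sets $C_i\sm M_i$. To do so, delete those sets from $\Gamma$ (in both directions in the undirected case), contract the edges of $M_j$, and apply Theorem~\ref{thm:robust}(i).

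Now delete all the sets $C_j\sm M_j$ from $\Gamma$. This is the same as adding the surplus and then removing $T$ Hamilton cycles. So what remains has all semidegrees equal to $K-T$, or is a $2(K-T)$-regular graph in the undirected case. By Theorem~\ref{thm:robust}(ii) or (iii), it can be partitioned into $K-T$ Hamilton cycles. Together with $C_1,\dots,C_T$, these form a tight cover.

At the steps not considered so far, the minimum degree is less than two (for graphs) or the minimum semidegree is zero (for digraphs), so there is no Hamilton cycle. Together with Section~\ref{sec:finish}, this completes the proof of Theorems~\ref{thm:graphs} and~\ref{thm:digraphs}. \qed

\section{Concluding remarks}

We have determined every step of the random graph and digraph processes at which a tight Hamilton cover exists. The corresponding packing problem for digraphs is not resolved by our argument, because different cycles may use the same edges inside their reservoirs. Ferber and Mond \cite{FM} found $\delta^\pm$ edge-disjoint Hamilton cycles in random digraphs of degree at least $\log^{15}n$. It would be interesting to know whether this holds throughout the process, and whether a tight cover can always be chosen to contain such a packing.

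The term $\sqrt\Delta$ in Theorem~\ref{thm:la} comes from the fraction of vertices missed by a uniformly random matching. We do not know whether every $n$-vertex digraph can be partitioned into $\Delta^\pm+O(\log n)$ linear forests, which would match the undirected result of \cite{CDGHMM}.

\begin{thebibliography}{99}
\small
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.
\bibitem{BF} B. Bollob\'as and A. M. Frieze, On matchings and Hamiltonian cycles in random graphs, \emph{Ann. Discrete Math.} 28 (1985), 23--46.
\bibitem{CDGHMM} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel and A. M\"uyesser, New bounds for linear arboricity and related problems, arXiv:2507.20500.
\bibitem{DGMS} N. Dragani\'c, S. Glock, D. Munh\'a Correia and B. Sudakov, Optimal Hamilton covers and linear arboricity for random graphs, arXiv:2310.11580.
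\bibitem{DK} N. Dragani\'c and M. Krivelevich, Efficient Hamilton covers and linear arboricity of random graphs, arXiv:2607.14881.
\bibitem{FO} U. Feige and E. Ofek, Spectral techniques applied to sparse random graphs, \emph{Random Structures Algorithms} 27 (2005), 251--275.
\bibitem{FKL} A. Ferber, G. Kronenberg and E. Long, Packing, counting and covering Hamilton cycles in random directed graphs, arXiv:1506.00618.
\bibitem{FM} A. Ferber and A. Mond, Minimum degree edge-disjoint Hamilton cycles in random directed graphs, 2025.
\bibitem{FSS} A. Ferber, M. Sales and M. Shurman, Covering random digraphs with Hamilton cycles, arXiv:2410.12964.
\bibitem{Frieze} A. M. Frieze, An algorithm for finding Hamilton cycles in random directed graphs, \emph{J. Algorithms} 9 (1988), 181--204.
\bibitem{Bib} A. M. Frieze, Hamilton cycles in random graphs: a bibliography, arXiv:1901.07139.
\bibitem{GKS} R. Glebov, M. Krivelevich and T. Szab\'o, On covering expander graphs by Hamilton cycles, \emph{Random Structures Algorithms} 44 (2014), 183--200.
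\bibitem{HKLO} D. Hefetz, D. K\"uhn, J. Lapinskas and D. Osthus, Optimal covers with Hamilton cycles in random graphs, \emph{Combinatorica} 34 (2014), 573--596.
\bibitem{KK} J. Kahn and J. H. Kim, Random matchings in regular graphs, \emph{Combinatorica} 18 (1998), 201--226.
\bibitem{KKO} F. Knox, D. K\"uhn and D. Osthus, Edge-disjoint Hamilton cycles in random graphs, \emph{Random Structures Algorithms} 46 (2015), 397--445.
\bibitem{KS} M. Krivelevich and W. Samotij, Optimal packings of Hamilton cycles in sparse random graphs, \emph{SIAM J. Discrete Math.} 26 (2012), 964--982.
\bibitem{KO13} D. K\"uhn and D. Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, \emph{Adv. Math.} 237 (2013), 62--146.
\bibitem{KO14} D. K\"uhn and D. Osthus, Hamilton decompositions of regular expanders: applications, \emph{J. Combin. Theory Ser. B} 104 (2014), 1--27.
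\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, Hamiltonian degree sequences in digraphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 367--380.
\bibitem{M} R. Montgomery, Hamiltonicity in random directed graphs is born resilient, \emph{Combin. Probab. Comput.} 29 (2020), 900--942; arXiv:1901.09605.
\bibitem{SH} Y. Shi and P. Hu, The list linear arboricity of digraphs, arXiv:2512.20195.
\bibitem{Slud} E. V. Slud, Distribution inequalities for the binomial law, \emph{Ann. Probab.} 5 (1977), 404--412.
\end{thebibliography}

\end{document}
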